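\documentclass[amsmath,amssymb,10pt,prd,onecolumn,nofootinbib]{revtex4-2}

\begin{document}

\title{Newton's Constant from BBN to Late-Time Acceleration in $f(T,\mathcal{L}_m)$ Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the locally measured Newton constant of $f(T,\mathcal{L}_m)$ gravity and use it to turn Big-Bang Nucleosynthesis (BBN) into a bound on the whole later expansion history. We treat the Lagrangians with $f_{TT}\neq0$ that keep dust pressureless, in which particle masses scale with a function $A$ of $\phi=1+f_T$. When the gradient of $\phi$ is timelike, as it is in cosmology, the nonlinear spherical field equations give $G_N=GA^2/\phi$, with no screening. We construct exact Einstein--Straus cavities, in which this condition holds automatically for constant $A$. For every non-increasing $A$, the ratio of the Hubble rate to that of $\Lambda$CDM then lies between $1$ and $\gamma=G_{\rm BBN}/G_N$, and hence between $0.94$ and $1.05$. The inequality is sharp for $\gamma>1$. For the inverse-torsion model, the reported window $0.2321\lesssim\alpha\lesssim0.2346$ is replaced by $-0.05\le\alpha\le0.06$, which excludes the published fits. Only the coupling $A\propto\sqrt\phi$ keeps $G_N$ constant. With it we build accelerating models that differ from $\Lambda$CDM and have standard BBN.
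\end{abstract}
\maketitle

\section{Introduction}

The expansion of the Universe is accelerating \cite{SN}. The $\Lambda$CDM model attributes this to a cosmological constant whose size is unexplained \cite{Weinberg}, and this has encouraged the study of modifications of General Relativity (GR). Such a modification must be large today and yet leave the first minutes of cosmic history almost untouched. How strongly one requirement restricts the other depends on the theory.

Teleparallel gravity describes gravitation by the torsion of a tetrad \cite{Review}. A nonlinear function of the torsion scalar $T$ can drive acceleration \cite{fT}. Harko et al.\ coupled $T$ to the matter Lagrangian $\mathcal L_m$ \cite{Harko}, and $f(T,\mathcal L_m)$ gravity is the general form of that coupling.

BBN has been used to test these theories one model at a time \cite{CLS,Cruz,AlOmar}. Mishra, Patel and Sahoo \cite{MPS} studied $f=\alpha T_0^2/T+\beta\mathcal L_m$. They obtained $0.2321\lesssim\alpha\lesssim0.2346$ from the freeze-out temperature, fitted the model to late-time data, and concluded that it is viable at both epochs. Cruz et al.\ \cite{Cruz} bounded three further models in the radiation era. Both works identify the constant $G$ in the action with Newton's constant.

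However, BBN compares the early expansion rate with the Newton constant $G_N$ that is \emph{measured} today, and in a modified theory $G_N$ has to be calculated. In $f(T)$ gravity, linear cosmological perturbations feel $G/(1+f_T)$ \cite{Zheng}. Wei, Qi and Ma \cite{Wei} confronted this expression with lunar ranging, while noting that the Earth--Moon system is far outside the linear regime. Solar-System studies instead use static solutions \cite{Iorio}, which are not attached to an evolving universe. The embedding of a mass in Ref.~\cite{Bejarano} has constant $T$, and that of Ref.~\cite{Junction} starts from a Schwarzschild interior.

In this work we calculate $G_N$ from the nonlinear equations, with $f_T$ evolving. We then derive a BBN bound on the late-time expansion that holds for a whole class of Lagrangians, and we identify the coupling that leaves $G_N$ constant. The persistence of a cosmological drift of $G_N$ near a massive body has a counterpart in shift-symmetric scalar-tensor theories \cite{BDE}.

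Section~\ref{sec:back} sets up the theory and Sec.~\ref{sec:G} derives $G_N$. The BBN inequality is obtained in Sec.~\ref{sec:bbn}, and two models are examined in Sec.~\ref{sec:model}. Section~\ref{sec:data} lists the measurements used, Sec.~\ref{sec:results} gives the constraints, and Sec.~\ref{sec:conc} discusses their scope.

\section{Background Equations of $f(T,\mathcal{L}_m)$ gravity}\label{sec:back}

We use signature $(-+++)$ and units $8\pi G=c=1$. Let $e_a^\mu$ be the tetrad, and let $\nabla$ and $\mathcal R$ be the Levi-Civita derivative and curvature scalar of its metric $g$. The torsion scalar is \cite{Review}
\begin{equation}\label{Tdef}
T=\mathcal R-2\nabla_\mu v^\mu,\qquad v^\mu=-\eta^{ab}e_a^\mu\nabla_\nu e_b^\nu ,
\end{equation}
with the sign chosen so that $T=-6H^2$ in a flat FLRW universe. The action is
\begin{equation}
\mathcal S=\int d^4x\,e\left\{\tfrac12\left[T+f(T,\mathcal L_m)\right]+\mathcal L_m\right\}.
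\end{equation}
For dust we take the point-particle Lagrangian $\mathcal L_m=-\rho$, where $\rho$ is the conserved rest-mass density. We assume $f_{TT}\ne0$ and set $\phi=1+f_T>0$. A Legendre transformation in $T$ turns the Lagrangian into $\frac12\phi T-\mathcal E(\phi,\rho)$, with
\begin{equation}
\mathcal E_\phi=\frac T2,\qquad \mathcal E_\rho=1+\frac{f_L}{2},\qquad
\mathcal E_{\rho\rho}=\frac{f_{TL}^2-f_{TT}f_{LL}}{2f_{TT}},
\end{equation}
where $L$ stands for $\mathcal L_m$. At fixed $\phi$, $\mathcal E$ is the energy density of a fluid with squared sound speed $\rho\mathcal E_{\rho\rho}/\mathcal E_\rho$. Dust therefore stays cold exactly when
\begin{equation}\label{cold}
f_{TT}f_{LL}=f_{TL}^2,\qquad\text{that is,}\qquad \mathcal E=V(\phi)+A(\phi)\rho .
\end{equation}
We study this class, with $A>0$. It contains every $f_1(T)+\beta\mathcal L_m$, for which $A$ is constant and the choice of $\mathcal L_m$ is immaterial.

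The term $A\rho$ multiplies each particle mass by $A$. We take all matter to couple in this way, so that
\begin{equation}\label{action}
\mathcal S=\int d^4x\,e\left[\tfrac12\phi T-V(\phi)\right]+\mathcal S_m[A^2g],\qquad s\equiv\frac{d\ln A}{d\ln\phi}.
\end{equation}
Atomic rods and clocks measure the metric $A^2g$. If $\Theta_{\mu\nu}$ is the matter stress tensor defined with respect to $g$, and $\Theta$ is its trace, the equation of $\phi$ is
\begin{equation}\label{phieq}
T/2=V_\phi-s\Theta/\phi .
\end{equation}
For a flat universe with dust $\rho\propto a^{-3}$ and radiation $\rho_r\propto a^{-4}$, the Friedmann equations are
\begin{equation}\label{Fried}
3\phi H^2=V+A\rho+\rho_r,\qquad 3H^2=-V_\phi-A_\phi\rho .
\end{equation}
Differentiating the first and using the second gives
\begin{equation}\label{dFried}
d\left(3\phi^2H^2\right)=\phi\left(A\,d\rho+d\rho_r\right).
\end{equation}

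We call a solution \emph{regular} if $\nabla_\mu\phi$ is timelike everywhere. This holds on FLRW whenever $\phi$ evolves. The level sets of $\phi$ are characteristic surfaces of the theory \cite{Izumi}, and regularity says that they order events in time.

\section{Newton's Constant in $f(T,\mathcal{L}_m)$ gravity}\label{sec:G}

\subsection{Spherical field equations}

The most general $SO(3)$-invariant tetrad is \cite{Hohmann}
\begin{equation}
e^0=\theta^0,\qquad e^i=\hat x^i\theta^1+R\left[\cos\vartheta\,d\hat x^i+\sin\vartheta\,(\hat x\times d\hat x)^i\right].
\end{equation}
Here $\hat x$ is the unit position vector, $R$ is the area radius, and $\theta^0,\theta^1$ are one-forms in the time--radius plane. On a regular solution we may choose $\phi=\phi(t)$ and
\begin{equation}
ds^2=-N^2dt^2+X^2(dr+N^rdt)^2+R^2d\Omega^2 .
\end{equation}
Let $n$ and $\ell$ be the unit normal and unit radial vectors of the slices, $K_{ij}$ their extrinsic curvature, and $\kappa=K_{\ell\ell}$. The vectors dual to $\theta^0$ and $\theta^1$ are
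\[
\cosh\eta\,n+\sinh\eta\,\ell\qquad\text{and}\qquad b=\sinh\eta\,n+\cosh\eta\,\ell ,
\]
for some rapidity $\eta$. We define
\begin{equation}
U=n(R),\qquad \Gamma=\ell(R),\qquad 2m/R=1+U^2-\Gamma^2,
\end{equation}
so that $m$ is the Misner--Sharp mass. We work where $2m<R$. There $\Gamma^2>U^2$, so $\Gamma$ keeps the positive sign that it has at a regular centre. Thus $R$ is a coordinate on each slice, and $\partial_R$ denotes the derivative along a slice.

Since $\nabla\cdot e_i=\hat x^i(\nabla\cdot b-2\cos\vartheta/R)$, Eq.~\eqref{Tdef} gives $v=Kn-\nabla_nn+\tilde v$, where
\begin{equation}
\tilde v=\Big[\ell(\eta)+\frac2R\cos\vartheta\sinh\eta\Big]n-\Big[n(\eta)-\frac2R(\cos\vartheta\cosh\eta-\Gamma)\Big]\ell .
\end{equation}
The Gauss--Codazzi decomposition of $\mathcal R$ then yields
\begin{equation}\label{TADM}
T={}^{(3)}\mathcal R+K_{ij}K^{ij}-K^2-2\nabla\cdot\tilde v .
\end{equation}
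After integration by parts, the gravitational part of the action \eqref{action} is
\begin{equation}\label{red}
4\pi\!\int\! dt\,dr\Big\{NXR^2\Big[\frac\phi2\big({}^{(3)}\mathcal R+K_{ij}K^{ij}-K^2\big)-V\Big]
+2R\,\partial_t\phi\,\big(X\cos\vartheta\sinh\eta-\eta\,\partial_rR\big)\Big\}.
\end{equation}
Varying the reduced action is legitimate because $SO(3)$ is compact \cite{Palais}.

Variation of $\eta$ and $\vartheta$ gives $\Gamma=\cos\vartheta\cosh\eta$ and $\sin\vartheta\sinh\eta=0$, in agreement with the antisymmetric equations of Ref.~\cite{Coley}. There are two possibilities:
\begin{equation}\label{types}
\text{type I: }\ \vartheta=0,\ \Gamma=\cosh\eta;\qquad\qquad\text{type II: }\ \eta=0,\ \Gamma=\cos\vartheta .
\end{equation}
Type I is the reflection-symmetric one. For both types we put
\begin{equation}
S=\sinh\eta,\qquad W=U+S,\qquad Q=2RUW-2m=R\,(U^2+2US+\Gamma^2-1).
\end{equation}
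Then $Q=RW^2$ for type I, and $Q=R(U^2-\sin^2\vartheta)$ for type II.

The last term of Eq.~\eqref{red} contains neither $N$ nor $N^r$, and $\phi$ is constant on each slice. The two constraints therefore have their GR form. Varying $X$ produces the extra contributions $2RU\partial_t\phi$ from the kinetic term and $2RS\partial_t\phi$ from the last term. With $E=\Theta_{nn}$ and $J=-\Theta_{n\ell}$, the Einstein tensor satisfies
\begin{equation}\label{Ein}
\phi G_{nn}=E+V,\qquad \phi G_{n\ell}=-J,\qquad \phi G_{\ell\ell}=\Theta_{\ell\ell}-V+\frac{2W}{R}\,n(\phi).
\end{equation}
The angular equation follows from these and Eq.~\eqref{phieq}, by invariance under radial diffeomorphisms.

We use the standard identities in the time--radius plane \cite{MS},
\begin{equation}\label{ident}
\nabla_a\nabla_bR=\frac{m}{R^2}g_{ab}-\frac R2\big(G_{ab}-g_{ab}G^c{}_c\big),\qquad
\nabla_am=\frac{R^2}{2}\big(G_{ab}-g_{ab}G^c{}_c\big)\nabla^bR .
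\end{equation}
The $n\ell$ component of the first and the $\ell$ component of the second give
\begin{equation}\label{meq}
\kappa=\partial_RU-\frac{RJ}{2\phi\Gamma},\qquad
2\phi\,\partial_Rm=R^2\Big(V+E+\frac{JU}{\Gamma}\Big).
\end{equation}

It remains to evaluate $T$. Equation \eqref{types} implies $dS=\Gamma\,d\eta$, so the terms in $n(\eta)$ cancel from $\nabla\cdot\tilde v$. The three parts of Eq.~\eqref{TADM} are
\begin{gather*}
\nabla\cdot\tilde v=\frac2R\Big(U\partial_RS+\kappa S+\frac{US}R\Big),\qquad
K^2-K_{ij}K^{ij}=\frac{4\kappa U}{R}+\frac{2U^2}{R^2},\\
{}^{(3)}\mathcal R=\frac{2}{R^2}\,\partial_R\big[R(1-\Gamma^2)\big].
\end{gather*}
Substituting $\kappa$, we find $-R^2T/2=\partial_RQ-R^2JW/(\phi\Gamma)$. Equation \eqref{phieq} thus becomes
\begin{equation}\label{Qeq}
\phi\,\partial_RQ=R^2\Big(-\phi V_\phi+s\Theta+\frac{JW}{\Gamma}\Big).
\end{equation}
No approximation has been made so far.

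\subsection{The field of a weakly gravitating body}

Consider a perfect-fluid body with a regular centre, surrounded by vacuum. It has rest mass $M_*$, energy density $\varepsilon$, pressure $p$ and velocity $u^nn+u^\ell\ell$. In this subsection a dot is a proper-time derivative along a worldline. In the body, and out to the orbits of interest, we assume $m\ge0$ and
\begin{equation}\label{weak}
\frac mR,\quad \dot R^2,\quad \frac{|p|}{\varepsilon},\quad \Big|\frac{\varepsilon}{A\rho}-1\Big|,\quad \frac{R^2|V|}{\phi},\quad R^2|V_\phi|\ \le\ \delta\ll1 .
\end{equation}
We do not assume that $\eta$, $\vartheta$ or the tilt of the slices is small. The implied constants below depend only on a bound on $|s|$.

We have $\dot R=u^nU+u^\ell\Gamma$, and we set $\Gamma_u=u^n\Gamma+u^\ell U>0$. Boost invariance gives
\[
\Gamma_u^2=1+\dot R^2-2m/R,\qquad \Gamma=u^n\Gamma_u-u^\ell\dot R .
\]
Since $|u^\ell|<u^n$, it follows that $\Gamma/u^n=1+O(\sqrt\delta)$. Using $E=(\varepsilon+p)(u^n)^2-p$ and $J=(\varepsilon+p)u^nu^\ell$, we also find
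\begin{equation}
E\Gamma+JU=\varepsilon u^n\Gamma_u+p\,u^\ell\dot R=A\rho u^n\,[1+O(\delta)] .
\end{equation}
The rest mass of a shell is $4\pi\rho u^nR^2dR/\Gamma$. Integrating Eq.~\eqref{meq} from the centre therefore gives, outside the body,
\begin{equation}\label{mass}
m=\frac{VR^3}{6\phi}+M,\qquad M=\frac{GAM_*}{\phi}\,[1+O(\delta)],
\end{equation}
where we have restored $G=1/8\pi$.

To show that $M$ governs orbits, we need a bound on $W$. For both types $UW\ge W^2/2$. As $u^n\ge1$,
\[
\Gamma u^\ell W=W\dot R-u^nUW\le u^n\dot R^2/2 ,
\]
and so $JW/\Gamma\le O(\delta)\,\varepsilon$. Integrating Eq.~\eqref{Qeq} now gives $Q/R\le O(\delta)$. Hence $W^2/2\le UW=(Q+2m)/2R\le O(\delta)$. With $\Gamma^2\le1+U^2$, this yields
\begin{equation}\label{Wb}
|W|\,\Gamma\le|W|+UW=O(\sqrt\delta).
\end{equation}

A test particle has acceleration $-(g^{\mu\nu}+u^\mu u^\nu)\partial_\nu\ln A$. It conserves $Aj$, where $j=R^2\dot\varphi$ and $\varphi$ is the orbital angle. Inserting Eqs.~\eqref{Ein} and \eqref{ident} in $\ddot R=u^\mu\nabla_\mu(u^\nu\nabla_\nu R)$ gives the exact radial equation
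\begin{equation}\label{orbit}
\ddot R=-\frac M{R^2}+\frac{j^2}{R^3}-\frac{3Mj^2}{R^4}+\frac{VR}{3\phi}
-\frac{\dot\phi}{\phi}\Big[Wu^n+s\Big(\dot R-\frac U{u^n}\Big)\Big].
\end{equation}
If $\dot R^2$ and $j^2/R^2$ are at most $\delta$, then $\Gamma/u^n=1+O(\sqrt\delta)$ as before. By Eq.~\eqref{Wb} and $|U|<\Gamma$, the square bracket is $O(\sqrt\delta+|s|)$. For $\dot\phi/\phi\sim H_0$, the last term is at most of order $10^{-9}\,{\rm m\,s^{-2}}$, against $4\times10^{-2}\,{\rm m\,s^{-2}}$ for the Newtonian term at Mercury.

Orbits are thus Keplerian with parameter $M$. This parameter is a length, so its value in atomic units is $AM$. The measured Newton constant is therefore
\begin{equation}\label{GN}
\boxed{\,G_N=G\,\frac{A^2(\phi)}{\phi}\,}
\end{equation}
up to the corrections just estimated.

The value of $\phi$ in this formula is the cosmological one. On a regular solution $\phi$ is monotonic along causal curves. Suppose that a comoving observer, at whose position $\phi$ has its background value $\bar\phi(t)$, sends a light signal to an event at time $t_-$ and receives the echo at $t_+$. Then $\phi$ at that event lies between $\bar\phi(t_-)$ and $\bar\phi(t_+)$. For an observer at distance $D$, this fixes the epoch to a fraction of order $H_0D$ of a Hubble time, however dense the body is.

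The same equations restrict the sign of $s$. For a body of radius $R_*$ that is at rest on a slice, $\dot R=0$, Eq.~\eqref{Qeq} is the linear equation
\begin{equation}\label{rest}
\phi\,\partial_RQ=-R^2\Big[\phi V_\phi+s(\varepsilon-3p)+(\varepsilon+p)\frac{Q+2m}{2(R-2m)}\Big].
\end{equation}
Type I requires $Q\ge0$, and hence
\begin{equation}\label{sign}
\int_0^{R_*}\Big[(\varepsilon+p)\frac mR+s(\varepsilon-3p)\Big]R^2dR\le-\frac13\phi V_\phi R_*^3 .
\end{equation}
By Eq.~\eqref{Fried}, $\phi V_\phi$ is a cosmological density, about $10^{-29}$ of the mean solar density, whereas $m/R\sim10^{-6}$ in the Sun. A regular, reflection-symmetric Sun therefore needs $s<0$. Type II is less restrictive: it requires $|Q|\le2m$, and for a dense weak-field body Eq.~\eqref{rest} gives $Q\simeq-2sm$, so $|s|<1$ is allowed.

\subsection{Exact cavities in the expanding universe}

We now construct regular solutions and find the instantaneous drift of $G_N$. In vacuum, Eq.~\eqref{meq} integrates to $\phi m=VR^3/6+\mu(\phi)$. The $n$ component of the second identity \eqref{ident} reads
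\begin{equation}\label{mdot}
\phi\,\partial_\phi m\big|_R=-RUW,\qquad\text{that is,}\qquad Q=-\tfrac13V_\phi R^3-2\mu_\phi ,
\end{equation}
which also solves Eq.~\eqref{Qeq}.

Using $R$ as the radial coordinate, the metric is
\[
ds^2=-N^2dt^2+\Gamma^{-2}(dR-NU\,dt)^2+R^2d\Omega^2 .
\]
Apply the commutator $[n,\ell]=\ell(\ln N)\,n-\kappa\ell$ to $R$. The remaining equation, $G_{n\ell}=0$, then becomes $n(\Gamma)=U\ell(\ln N)$, or
\begin{equation}\label{lapse}
\partial_R\Big(\frac N\Gamma\Big)=\frac{\partial_t\Gamma}{U\Gamma^2}.
\end{equation}
Conversely, where $U\ne0$ these relations imply all of Eq.~\eqref{Ein}.

Following Einstein and Straus \cite{ES}, take a flat dust universe in which $\phi$ evolves, and empty a comoving sphere of radius $R_b\propto a$, with $HR_b\ll1$. We require that $g$ and $\phi$ be $C^1$, and the tetrad continuous, across the boundary. We label each level set of $\phi$ by its cosmic time $t$. Continuity of $m$ gives $\mu=A\rho R_b^3/6$, so Eq.~\eqref{mass} holds exactly, with $M_*$ the rest mass of the removed dust. Define
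\[
x=R^3/R_b^3,\qquad y=(1-x)M/R .
\]
Equations \eqref{Fried} and \eqref{mdot} give $2m/R=H^2R^2+2y$ and $Q/R=H^2R^2-2sy$. The two solutions are
\begin{align}
\text{type I:}\quad& W^2=H^2R^2-2sy, & \sinh\eta&=-(1+s)\,y/W,\label{cavI}\\
\text{type II:}\quad& U^2=H^2R^2+(1-s)\,y, & \sin^2\vartheta&=(1+s)\,y,\label{cavII}
\end{align}
with $N$ obtained from Eq.~\eqref{lapse} and $N(R_b)=1$.

On the boundary $\eta=\vartheta=0$, $\Gamma=1$ and $U=HR_b$. Its extrinsic curvature has components $\Gamma/R=1/R_b$ and $\ell(\ln N)=n(\Gamma)/U=0$, as in FLRW, so the matching conditions hold. For type II, $\vartheta\propto\sqrt{R_b-R}$ near the boundary, and the torsion has an integrable singularity there although $T$ is bounded.

Type I extends through the whole weak-field region $M\ll R\le R_b$ if $s<0$ or $s\equiv0$, and type II does so if $|s|<1$. We bound the lapse in these cases, with constants that depend on the background. Note that $H^2R^2=2xM/(\Omega R)$, where $\Omega=A\rho/(3\phi H^2)$.

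For type I, $S=W/2-m/(RW)$ and Eq.~\eqref{mdot} give $\partial_tS=U\partial_t\ln(\phi W)$. Hence
\[
\partial_R(N/\Gamma)=S\,\Gamma^{-3}\,\partial_t\ln(\phi W),\qquad |S|\,\Gamma^{-3}<1 .
\]
If $s\equiv0$, then $W=HR$. If $s<0$, then $W^2$ is bounded below by a multiple of $M/R$, and $\partial_tW^2=O(HM/R)$. In both cases the right-hand side is $O(H)$.

For type II, $U^2$ is bounded below by a multiple of $M/R$, and $\partial_t\Gamma^2=O(HM/R)$. The right-hand side of Eq.~\eqref{lapse} is again $O(H)$. For both types, therefore,
\begin{equation}\label{Nb}
N/\Gamma=1+O(HR_b),
\end{equation}
and $HR_b\sim10^{-7}$ for a solar mass. A slow orbit has $dt/d\tau=u^n/N=1+O(\sqrt\delta+HR_b)$, so \emph{the local drift of $G_N$ equals the cosmological drift.}

If $s\equiv0$, or if $s<0$ and $s\neq-1$, regularity need not be assumed in this construction. The gradient of $\phi$ is timelike on the boundary. Following a level set inward, the formulas above hold for as long as it stays timelike. They give $(\nabla\phi)^2=-(\partial_t\phi)^2/N^2$ with $N$ finite, so it never ceases to be timelike. The type cannot change either, since that requires $Q=2m$, which occurs only at $R_b$. Equations \eqref{cavI} and \eqref{cavII} are thus the only such cavities. In particular, none has a static, screened profile $\phi(R)$ near the mass.

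\section{BBN constraints on $f(T,\mathcal{L}_m)$ gravity}\label{sec:bbn}

We assume that the theory has a GR limit at high density, so that during BBN $\phi$ is effectively constant and $V$ is negligible. In atomic units the Hubble rate is then $\tilde H=H/A$, and the total density is $\tilde\rho=(A\rho+\rho_r)/A^4$. Equation \eqref{Fried} becomes $3\tilde H^2=(A^2/\phi)\tilde\rho$. Nucleosynthesis is thus standard, with the same function \eqref{GN} playing the role of Newton's constant. What it measures is
\begin{equation}\label{gamma}
\gamma=\frac{G_{\rm BBN}}{G_{N,0}}=\frac{(A^2/\phi)_{\rm BBN}}{(A^2/\phi)_0}.
\end{equation}

Choose units in which $a=A=\phi=1$ today. The $\Lambda$CDM model with the same $H_0$, the same densities and the measured Newton constant has
\begin{equation}
3H_\Lambda^2=3H_0^2+(\rho-\rho_0)+(\rho_r-\rho_{r0}).
\end{equation}
Integrating Eq.~\eqref{dFried} from the present back to any time after BBN gives
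\begin{equation}\label{int}
3\phi^2H^2=3H_0^2+\int_{\rho_0}^{\rho}\phi'A'\,d\rho'+\int_{\rho_{r0}}^{\rho_r}\phi'\,d\rho_r' ,
\end{equation}
where primes mark intermediate values. Hence $\phi^2H^2/H_\Lambda^2$ is a weighted average of the numbers $1$, $\phi'A'$ and $\phi'$.

Now let $s\le0$. This includes every $f(T)$ theory. By Eq.~\eqref{sign}, it is also necessary for reflection-symmetric solutions at every epoch that contains stars. Since $d\ln G_N=(2s-1)\,d\ln\phi$ and $\phi$ is monotonic in time, $G_N$ is monotonic as well.

If $\gamma\ge1$, it follows that
\[
\phi\le\phi'\le1\le A'\le A,\qquad 1\le A^2/\phi\le\gamma .
\]
All the averaged numbers then lie in $[\phi,A]$, and
\begin{equation}
1\le\frac1\phi\le\frac{H^2}{H_\Lambda^2}\le\frac{A}{\phi^2}\le\Big(\frac{A^2}{\phi}\Big)^2\le\gamma^2 .
\end{equation}
If $\gamma\le1$, every inequality is reversed. Thus, at every scale factor between BBN and today,
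\begin{equation}\label{main}
\boxed{\ \min(1,\gamma)\le\frac{H(a)}{H_\Lambda(a)}\le\max(1,\gamma)\ }
\end{equation}
whatever the functions $V$ and $A$, provided $s\le0$. The observed redshift is $1+z=1/(Aa)$, with $A$ between $1$ and $\sqrt\gamma$. For constant $A$, Eq.~\eqref{main} bounds the observed $H(z)$ directly.

The upper bound is sharp for $\gamma>1$. Take $A=1$, and choose $\phi(a)$ with positive derivative, rising from $1/\gamma$ to $1$ almost entirely within $1-\Delta<a<1$. Define $H$ by Eq.~\eqref{int}, and put $V=3\phi H^2-\rho-\rho_r$. Then $dV=-3H^2d\phi$, so both equations \eqref{Fried} hold. As $H$ is strictly decreasing, $V_{\phi\phi}\ne0$ and this is an $f(T)$ theory. At $a=1-\Delta$, the ratio $H/H_\Lambda$ tends to $\gamma$ as $\Delta\to0$.

For constant $A$, the present drift gives a second relation. Equation \eqref{dFried} implies that today $\rho_{DE}+p_{DE}\equiv-2\dot H-\rho=2H_0\dot\phi$, neglecting radiation. Hence
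\begin{equation}\label{drift}
(1+w_{DE})(1-\Omega_m)=-\frac{2}{3H_0}\frac{\dot G_N}{G_N}.
\end{equation}
This is the test proposed in Ref.~\cite{Wei}, with the linear approximation replaced by Eqs.~\eqref{GN} and \eqref{Nb}.

\section{The Models}\label{sec:model}

\subsection{The inverse-torsion model}

For $f=\alpha T_0^2/T+\beta\mathcal L_m$, with $T_0=-6H_0^2$, we have
\begin{equation}
A=1+\frac\beta2,\qquad \phi=1-\alpha\frac{H_0^4}{H^4},\qquad 3H^2-\frac{9\alpha H_0^4}{H^2}=A\rho+\rho_r .
\end{equation}
The constant $A$ can be absorbed into $G$, a redundancy known for separable couplings \cite{Boehmer}. It cancels from Eq.~\eqref{gamma}. During BBN, $\phi=1$ to enormous accuracy, and today $\dot H=-\frac32H_0^2(1-3\alpha)/(1+3\alpha)$. Therefore
\begin{equation}\label{inv}
\gamma=1-\alpha,\qquad
\frac{\dot G_N}{G_N}\bigg|_0=\frac{6\alpha(1-3\alpha)}{(1-\alpha)(1+3\alpha)}H_0,\qquad
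q_0=\frac{1-15\alpha}{2(1+3\alpha)},
\end{equation}
where $q_0$ is the deceleration parameter.

In Ref.~\cite{MPS} the freeze-out shift is measured against GR with the bare constant $G$. It is then dominated by $\beta$, and the resulting window consists of the $\alpha$ for which $\beta\simeq0$ at an assumed matter density. Indeed, the centre of the window satisfies $1-3\alpha=0.30$. Since $\beta$ rescales gravity equally during BBN and today, that condition does not test the model.

\subsection{The coupling with constant $G_N$}

By Eq.~\eqref{GN}, $G_N$ is constant over a range of $\phi$ if and only if $A\propto\sqrt\phi$ there. This is the analogue of Barker's constant-$G$ scalar-tensor theory \cite{Barker}. It has $s=1/2$, so its stars must be of type II, and Eq.~\eqref{cavII} gives an exact exterior.

An explicit family is
\begin{equation}\label{family}
A=\sqrt\phi,\qquad V=\lambda(1-\phi)^\nu,\qquad \lambda>0,\quad 0<\nu<1 .
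\end{equation}
Here $T=-2\nu\lambda(1-\phi)^{\nu-1}+\rho/\sqrt\phi$ is strictly decreasing in $\phi$, so this defines a function $f(T,\mathcal L_m)$ with $f_{TT}\neq0$. For $\nu=1/2$, it reduces in vacuum to the inverse-torsion form $f(T,0)=\lambda^2/T$.

Eliminating $H$ from Eq.~\eqref{Fried} gives
\begin{equation}
\frac32\rho+\frac{\rho_r}{\sqrt\phi}=\lambda(1-\phi)^{\nu-1}\Big[(1+\nu)\sqrt\phi-\frac1{\sqrt\phi}\Big].
\end{equation}
On $1/(1+\nu)<\phi<1$, the right side increases from $0$ to $\infty$ and the left side is non-increasing in $\phi$. There is thus a unique root, which falls monotonically from $1$ to $1/(1+\nu)$ as the Universe expands.

At early times $(1-\phi)^{1-\nu}\simeq\nu\lambda/\rho_r$ and $V\le\lambda$, so BBN is standard and $\gamma=1$. At late times $H^2$ tends to the positive constant $V/3\phi$, so the expansion accelerates. The limit $\nu\to0$ is $\Lambda$CDM.

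For $\nu>0$, the observed expansion is not that of $\Lambda$CDM. Let $\psi=\phi^{3/2}$, let $\tilde a=Aa$, and let a prime now denote the derivative with respect to atomic time. Then $\phi H=\psi\tilde H-\psi'/3$, and Eq.~\eqref{dFried} becomes
\begin{equation}
\psi''-3\tilde H\psi'+\tfrac32(\rho_{DE}+p_{DE})\,\psi=0,\qquad \rho_{DE}+p_{DE}\equiv-2\tilde H'-\tilde\rho-\tilde p .
\end{equation}
A cosmological constant would require $\psi'\propto\tilde a^3$, which is impossible for a bounded, non-constant $\psi$. The condition $s\le0$ therefore cannot simply be dropped: here $\gamma=1$, and yet the dark energy evolves.

\section{Observational Datasets}\label{sec:data}

\subsection{Primordial abundances}
Alvey et al.\ \cite{Alvey} combined helium, deuterium and the CMB baryon density in a full reaction-network calculation. They found $\gamma=0.99^{+0.06}_{-0.05}$ at $2\sigma$, and disfavoured deviations above about $10\%$ at more than $5\sigma$. We adopt this result. The freeze-out criterion $|\Delta\mathcal T_f/\mathcal T_f|<4.7\times10^{-4}$ used in Ref.~\cite{MPS} is more restrictive: with $\mathcal T_f\propto\gamma^{1/6}$, it would give $|\gamma-1|\lesssim3\times10^{-3}$.

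\subsection{Ranging}
Lunar laser ranging gives $\dot G_N/G_N=(7.1\pm7.6)\times10^{-14}\,{\rm yr}^{-1}$ \cite{LLR}, and ranging to Mercury gives $|\dot G_N/G_N|<4\times10^{-14}\,{\rm yr}^{-1}$ \cite{Genova}. We use the conservative limit $2.3\times10^{-13}\,{\rm yr}^{-1}$, which is $3.2\times10^{-3}H_0$ for $H_0=70\,{\rm km\,s^{-1}Mpc^{-1}}$.

\section{Results}\label{sec:results}

The constraints below apply to regular solutions of the theories \eqref{action}, with a spherical central body, and neglect corrections of order $H_0D$. The ranging constraints use the cavity model for the local drift.

For every potential $V$ and every non-increasing coupling $A$, Eq.~\eqref{main} gives
\begin{equation}
0.94\le H/H_\Lambda\le1.05\qquad(2\sigma)
\end{equation}
at all times from BBN to the present. For constant $A$ and $\Omega_m\simeq0.3$, Eq.~\eqref{drift} adds $|1+w_{DE}|\lesssim3\times10^{-3}$ today.

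For the inverse-torsion model, Eq.~\eqref{inv} gives the BBN bound
\begin{equation}
-0.05\le\alpha\le0.06\qquad(2\sigma),
\end{equation}
for any $\beta$. Present acceleration requires $\alpha>1/15\simeq0.067$, which is just outside this range. Ranging narrows the range to $|\alpha|\lesssim5\times10^{-4}$ and excludes acceleration by a wide margin.

Table~\ref{tab} evaluates Eq.~\eqref{inv} at the values reported in Ref.~\cite{MPS}. Each of them changes $G_N$ by more than $16\%$ since BBN, and exceeds the ranging limit about a hundredfold.

\begin{table}[h]
\caption{Predictions of the inverse-torsion model for the central values of $\alpha$ in Ref.~\cite{MPS}.}\label{tab}
\begin{tabular}{lccc}
\hline
Origin of $\alpha$ & $\alpha$ & $\gamma$ & $\dot G_N/(G_NH_0)$\\
\hline
Freeze-out window & 0.233 & 0.767 & 0.32\\
Cosmic chronometers & 0.216 & 0.784 & 0.35\\
Chronometers + Union3 & 0.193 & 0.807 & 0.38\\
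Pantheon+SH0ES & 0.167 & 0.833 & 0.40\\
\hline
Allowed by observation & & $0.94$--$1.05$ & $<0.0032$ in magnitude\\
\hline
\end{tabular}
\end{table}

The family \eqref{family} has $\gamma=1$ and $\dot G_N=0$, and passes both tests for every $\nu$.

\section{Concluding Remarks}\label{sec:conc}

On regular solutions of $f(T,\mathcal L_m)$ gravity with cold dust, the single function $A^2/\phi$ sets both the expansion rate during BBN and the Newton constant near a massive body. For non-increasing $A$, this makes BBN a bound on the entire later expansion, Eq.~\eqref{main}, with no choice of model. It rules out the inverse-torsion model as a source of acceleration. The coupling $A\propto\sqrt\phi$ is the only one that keeps $G_N$ constant, and it allows evolving dark energy.

These conclusions have limits. We derived $G_N$ for spherical sources. Regularity was proved for Einstein--Straus cavities with $s\equiv0$ or $s<0$, $s\ne-1$, and assumed otherwise. We have not excluded more general embeddings in which the gradient of $\phi$ turns spacelike. The stellar interior was treated slice by slice, and we have not constructed its time evolution. We have not fitted the family \eqref{family} to distance data or studied its stability, for which the strong-coupling problem of $f(T)$ gravity \cite{Strong} remains relevant. Those two tests are the natural next step.

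\section*{Data availability}
All numerical values follow from the formulas above and the cited publications.

\end{document}
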